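\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Read and Schulz that the optimal constant in the one-dimensional Lieb--Thirring inequality for the sum of eigenvalues is $4/(3\sqrt3\pi)$. The proof computes the area enclosed by a closed curve of matrices twice, in polar and in Cartesian coordinates. With one additional concavity lemma, the same computation gives their vector-valued extension and the bound $L_{1,d}\leq(2/\sqrt3)L_{1,d}^{\mathrm{cl}}$.
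\end{abstract}

\title[A short proof of a sharp Lieb--Thirring inequality]{A short proof of the sharp one-dimensional Lieb--Thirring inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A negative ground state energy of $-d^2/dx^2-V$ is bounded in modulus by a multiple of $\int V_+^{3/2}$, where $V_+$ is the positive part of $V$. The best constant, $4/(3\sqrt3\pi)$, goes back to Keller \cite{Keller} and to Lieb and Thirring \cite{LT76}. Read and Schulz \cite{RS} recently showed that this constant need not be increased when all the negative eigenvalues are summed, as was conjectured in \cite{LT76}. This note gives a simpler proof of their theorem.

\begin{theorem}[Read and Schulz]\label{thm:main}
If $V\in L^{3/2}(\R;\R)$ and $\lambda_1\leq\lambda_2\leq\cdots$ are the negative eigenvalues of $-d^2/dx^2-V$, then
\begin{align*}
\sum_{k\geq1}|\lambda_k|\leq\frac4{3\sqrt3\pi}\int_\R V(x)_+^{3/2}\dd x\,,
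\end{align*}
and no smaller constant is possible.
\end{theorem}

For the last assertion take $V=\frac34\sech^2x$. Then $\sech^{1/2}x$ is an eigenfunction with eigenvalue $-1/4$, while $\int V^{3/2}=3\sqrt3\pi/16$.

More generally, let $L_{\gamma,d}$ be the least constant for which the negative eigenvalues of $-\Delta-V$ in $L^2(\R^d)$ obey
\begin{align*}
\sum_{k\geq1}|\lambda_k|^\gamma\leq L_{\gamma,d}\int_{\R^d}V(x)_+^{\gamma+d/2}\dd x
\end{align*}
for all real $V\in L^{\gamma+d/2}(\R^d)$. It is at least as large as the semiclassical value
\begin{align*}
L_{\gamma,d}^{\mathrm{cl}}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)}\,,
\end{align*}
and the two agree for $\gamma\geq3/2$ \cite{LT76,AL,LW}. Hundertmark, Lieb, and Thomas \cite{HLT} found $L_{1/2,1}=1/2$. For $\gamma=1$, the exponent used in the proof of stability of matter \cite{LT75}, upper bounds preceding \cite{RS} were obtained in \cite{EF,DLL,FHJN,CR}. The book \cite{FLW} gives a full account of the subject.

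After \cite{RS}, two preprints of OpenAI \cite{OA1,OA2} determined the one-dimensional constant for all $1/2<\gamma<3/2$, for scalar and for matrix potentials. These results contain Theorem~\ref{thm:main}. Their proofs, which use a regularised matrix field and a topological continuation argument, are considerably longer than the one in \cite{RS}.

Benguria and Loss \cite{BL} treated a single function by taking its cumulative mass as a coordinate. Read and Schulz attach a cumulative mass \emph{matrix} to an orthonormal family and differentiate a double sum over its eigenvalues. They do this by approximating a weight by polynomials, differentiating moments, and resumming into divided differences, and they finish by verifying a two-point Riccati inequality for the tangent.

We keep their matrix, but use it as the \emph{angle} in the polar decomposition of a closed curve of matrices. The four steps just listed are then replaced by the product rule, Duhamel's formula, and the monotonicity of the cosine. The precise relation between the two arguments is described at the end of Section~\ref{sec:scalar}.

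The same computation proves the second theorem of \cite{RS}.

\begin{theorem}[Read and Schulz]\label{thm:higher}
In all dimensions $d\geq1$,
\begin{align*}
L_{1,d}\leq\frac2{\sqrt3}L_{1,d}^{\mathrm{cl}}\,.
\end{align*}
\end{theorem}

In \cite{RS} this requires writing a trigonometric kernel as a positive combination of fourth powers, which is achieved through a Euclidean embedding and a weighted Schur test. In Section~\ref{sec:vector} we only have to check the sign of one second derivative. That section is not needed for Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:scalar}

As usual, we prove the kinetic form of the inequality. Let $u_1,\ldots,u_N\in H^1(\R)$ be orthonormal in $L^2(\R)$, and let $U$ be the column vector with these entries. The claim is that
\begin{align}\label{eqn:kinetic}
\int_\R|U'|^2\dd x\geq\frac{\pi^2}4\int_\R|U|^6\dd x\,.
\end{align}
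To deduce the theorem, let $u_k$ be eigenfunctions for $\lambda_1,\ldots,\lambda_N$. Then
\begin{align*}
\sum_{k=1}^N|\lambda_k|=\int_\R\bigl(V|U|^2-|U'|^2\bigr)\dd x\leq\int_\R\Bigl(V_+|U|^2-\frac{\pi^2}4|U|^6\Bigr)\dd x\,,
\end{align*}
and maximising over $r$ shows that
\begin{align}\label{eqn:young}
vr-\frac{\pi^2}4r^3\leq\frac4{3\sqrt3\pi}v^{3/2}\,,\qquad v,r\geq0\,.
\end{align}
Both sides of \eqref{eqn:kinetic} are continuous on $H^1$, so by approximation and Gram--Schmidt we may assume that $u_k\in C_c^\infty(\R)$. We fix $0<\alpha<\pi$ and prove \eqref{eqn:kinetic} with $\alpha$ in place of $\pi$, which suffices.

The idea is best seen for one real function $u$, where \eqref{eqn:kinetic} is an inequality of Sz.-Nagy \cite{Nagy}. The angle $\theta(x)=\alpha\bigl(\int_{-\infty}^xu^2-\frac12\bigr)$ stays in $(-\pi/2,\pi/2)$, so exactly one point on the ray with this angle has real part $u^2$. Write it as
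\begin{align*}
z=e^{i\theta}c=u^2+ib\,.
\end{align*}
As $x$ runs through $\R$, this point describes a closed curve. Twice the enclosed area equals $\int c^2\theta'$ in polar coordinates and $-2\int b\,(u^2)'$ in Cartesian coordinates. Hence
\begin{align*}
\alpha\int_\R(u^6+b^2u^2)\dd x=-4\int_\R buu'\dd x\leq\int_\R\Bigl(\alpha b^2u^2+\frac4\alpha(u')^2\Bigr)\dd x\,,
\end{align*}
and the terms containing $b$ cancel. (Estimating an area integral by completing a square is familiar from proofs of the isoperimetric inequality; see \cite{Lax}.)

For general $N$ we do the same with $N\times N$ matrices. Put
\begin{align}\label{eqn:angle}
Q=UU^*\,,\qquad\Theta(x)=\alpha\Bigl(\int_{-\infty}^xQ(y)\dd y-\frac12I\Bigr)\,,\qquad E=e^{i\Theta}\,,
\end{align}
and write $E^t=e^{it\Theta}$. The integral is the cumulative mass matrix of \cite{RS}. Since $Q\geq0$ and $\int_\R Q=I$, the eigenvalues $\theta_j$ of $\Theta$ satisfy $|\theta_j|\leq\alpha/2<\pi/2$.

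The radius $C$ is determined by requiring that $EC$ have real part $Q$:
\begin{align}\label{eqn:lyapunov}
EC+CE^*=2Q\,.
\end{align}
In an orthonormal eigenbasis of $\Theta(x)$, this linear equation has the unique solution
\begin{align}\label{eqn:C}
C_{jk}=\frac{2Q_{jk}}{e^{i\theta_j}+e^{-i\theta_k}}=\frac{e^{i(\theta_k-\theta_j)/2}}{\cos\frac{\theta_j+\theta_k}2}\,Q_{jk}\,.
\end{align}
Thus $C$ is Hermitian and compactly supported. It is smooth in $x$, by Cramer's rule applied to \eqref{eqn:lyapunov} in the standard basis. Our closed curve is
\begin{align*}
Z=EC=Q+iB\,,\qquad B=B^*\,.
\end{align*}
The only new feature for $N>1$ is that $E$ and $C$ need not commute. The following lemma shows that this works in our favour.

\begin{lemma}\label{lem:cosine}
At every point $x$, and for $0\leq t\leq1$, we have $|CE^{-t}U|\geq|CU|$.
\end{lemma}

\begin{proof}
Let $v_j$ be the coordinates of $U$ in the eigenbasis, so that $Q_{jk}=v_j\overline{v_k}$, and put $m_{jk}=|v_k|^2/\cos\frac{\theta_j+\theta_k}2\geq0$. By \eqref{eqn:C}, the $j$th coordinate of $CE^{-t}U$ is $v_je^{-i\theta_j/2}\sum_km_{jk}e^{i(1/2-t)\theta_k}$. Therefore
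\begin{align*}
|CE^{-t}U|^2=\sum_{j,k,l}|v_j|^2m_{jk}m_{jl}\cos\bigl((\tfrac12-t)(\theta_k-\theta_l)\bigr)\,.
\end{align*}
Since $|\theta_k-\theta_l|<\pi$, each cosine attains its minimum over $t\in[0,1]$ at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We evaluate $\im\tr(Z^*Z')$ in two ways, using that the trace of a product of two Hermitian matrices is real.

In polar coordinates, $Z^*Z'=CE^*E'C+CC'$. Since $\Theta'=\alpha UU^*$, Duhamel's formula $(e^X)'=\int_0^1e^{(1-t)X}X'e^{tX}\dd t$ gives $E^*E'=i\alpha\int_0^1E^{-t}UU^*E^t\dd t$. With Lemma~\ref{lem:cosine} we obtain
\begin{align}\label{eqn:polar}
\im\tr(Z^*Z')=\alpha\int_0^1|CE^{-t}U|^2\dd t\geq\alpha|CU|^2\,.
\end{align}
Moreover, $E$ is unitary and $\langle QU,BU\rangle=\tr(BQ^2)$ is real, so
\begin{align}\label{eqn:pythagoras}
|CU|^2=|ZU|^2=|QU|^2+|BU|^2=|U|^6+|BU|^2\,.
\end{align}

In Cartesian coordinates,
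\begin{align}\label{eqn:cartesian}
\im\tr(Z^*Z')=\tr(QB'-BQ')=(\tr QB)'-4\re\langle BU,U'\rangle\,.
\end{align}
The total derivative integrates to zero. Hence
\begin{align*}
\alpha\int_\R\bigl(|U|^6+|BU|^2\bigr)\dd x\leq-4\int_\R\re\langle BU,U'\rangle\dd x\leq\int_\R\Bigl(\alpha|BU|^2+\frac4\alpha|U'|^2\Bigr)\dd x\,.
\end{align*}
Cancelling $\alpha\int|BU|^2$ and letting $\alpha\uparrow\pi$ yields \eqref{eqn:kinetic}.
\end{proof}

To compare this with \cite{RS}, note that \eqref{eqn:C} gives $B_{jk}=Q_{jk}\tan\frac{\theta_j+\theta_k}2$. So $-\frac\alpha4\tr QB$ is the double sum that Read and Schulz differentiate, and the square completed in our last step is theirs. Up to conjugation by a diagonal unitary, $C$ also occurs as an auxiliary matrix in \cite[Section~2.2]{RS}. What is new here is the factorisation $Q+iB=EC$ and its use in \eqref{eqn:polar}. The derivative of $C$ drops out of that formula, so that only an exponential has to be differentiated, and the remaining inequality is a comparison of two norms.

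\section{Proof of Theorem~\ref{thm:higher}}\label{sec:vector}

Let $\Hs$ be a separable complex Hilbert space, with inner product antilinear in the first slot. We prove the following version of \eqref{eqn:kinetic}, which is \cite[Proposition~4]{RS}.

\begin{proposition}\label{prop:vector}
Suppose that $\psi_1,\ldots,\psi_N\in H^1(\R;\Hs)$ form an orthonormal system in $L^2(\R;\Hs)$, and set $R(x)=\sum_j|\psi_j(x)\rangle\langle\psi_j(x)|$. Then
\begin{align*}
\sum_{j=1}^N\int_\R\|\psi_j'\|^2\dd x\geq\frac{\pi^2}4\int_\R\tr R^3\dd x\,.
\end{align*}
\end{proposition}

The passage to higher dimensions is the standard one of \cite{LW,DLL}. It uses the theorem of Laptev and Weidl \cite{LW} that $L_{3/2,n}=L_{3/2,n}^{\mathrm{cl}}$ for all $n\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Since $L_{1,1}^{\mathrm{cl}}=2/(3\pi)$, Theorem~\ref{thm:main} covers $d=1$. Let $d\geq2$, and write points of $\R^d$ as $(x,y)\in\R\times\R^{d-1}$. Take orthonormal eigenfunctions $\psi_j$ of $-\Delta-V$ for $\lambda_1,\ldots,\lambda_N$, and view them as functions of $x$ with values in $\Hs=L^2(\R^{d-1})$. For almost every $x$, let $\mathcal V(x)\geq0$ be the negative part of $-\Delta_y-V(x,\cdot)$. H\"older's inequality for traces, \eqref{eqn:young}, and the Laptev--Weidl theorem give
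\begin{align*}
\sum_{j=1}^N\int_{\R^{d-1}}\bigl(V|\psi_j|^2-|\nabla_y\psi_j|^2\bigr)\dd y&\leq\tr\mathcal VR\leq\bigl(\tr\mathcal V^{3/2}\bigr)^{2/3}\bigl(\tr R^3\bigr)^{1/3}\\
&\leq\frac{\pi^2}4\tr R^3+\frac{4L_{3/2,d-1}^{\mathrm{cl}}}{3\sqrt3\pi}\int_{\R^{d-1}}V_+^{1+d/2}\dd y\,.
\end{align*}
Integrate in $x$ and subtract $\sum_j\int|\partial_x\psi_j|^2$. The left side becomes $\sum_{j\leq N}|\lambda_j|$, and Proposition~\ref{prop:vector} disposes of the term $\tr R^3$. It remains to note that $L_{1,1}^{\mathrm{cl}}L_{3/2,d-1}^{\mathrm{cl}}=L_{1,d}^{\mathrm{cl}}$.
\end{proof}

\subsection{Densities of arbitrary rank}

In Section~\ref{sec:scalar}, the fact that $Q$ has rank at most one was essential only in Lemma~\ref{lem:cosine}. We now remove this restriction.

We use two classical facts. By Pick's theorem \cite{Pick}, if $f$ is holomorphic on $\{\re z>0\}$ with $\re f\geq0$, and $z_1,\ldots,z_N$ lie in this half-plane, then the matrix
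\begin{align*}
P_{jk}=\frac{f(z_j)+\overline{f(z_k)}}{z_j+\overline{z_k}}
\end{align*}
is positive semidefinite. By Schur's theorem \cite{Schur}, the entrywise product of two positive semidefinite matrices is positive semidefinite.

\begin{lemma}\label{lem:concave}
Let $\Theta$ and $Q$ be Hermitian matrices with $\|\Theta\|<\pi/2$ and $Q\geq0$. Put $E^t=e^{it\Theta}$, and let $C$ solve \eqref{eqn:lyapunov}. Then
\begin{align*}
\varphi(t)=\tr\bigl(C^2E^{-t}QE^t\bigr)
\end{align*}
is concave on $[0,1]$, and $\varphi(1)=\varphi(0)$. In particular, $\varphi(t)\geq\varphi(0)$ on $[0,1]$.
\end{lemma}

\begin{proof}
We work in an orthonormal eigenbasis $(e_j)$ of $\Theta$. Let $0\leq s\leq1$ and $|\theta|<\pi/2$. The function $f(z)=e^{i(1-s)\theta}z^s$, with the principal branch, maps the right half-plane into itself. Taking $z_j=e^{i\theta_j}$, we see from \eqref{eqn:C} that $f(E)C+Cf(E)^*$ has entries $2P_{jk}Q_{jk}$, so it is positive semidefinite. Since $CE^s$ is unitarily equivalent to $E^sC$, it follows that for all $w\in\C^N$
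\begin{align}\label{eqn:sector}
\re\bigl\langle w,e^{i(1-s)\theta}E^sCw\bigr\rangle\geq0\,,\qquad\re\bigl\langle w,e^{i(1-s)\theta}CE^sw\bigr\rangle\geq0\,.
\end{align}
(This is a form of Kato's sector bound for fractional powers of accretive operators \cite{Kato}.)

Inserting \eqref{eqn:lyapunov} into $\varphi$ produces two complex conjugate terms, whence
\begin{align*}
\varphi(t)=\re\tr\bigl(C^2E^{1-t}CE^t\bigr)=\re\sum_{j,k}(C^2)_{kj}\,e^{i(1-t)\theta_j}\,C_{jk}\,e^{it\theta_k}\,.
\end{align*}
In particular, $\varphi(0)=\re\tr(C^3E)=\varphi(1)$. Two derivatives in $t$ multiply each summand by $-(\theta_j-\theta_k)^2$. The matrix $K=i[\Theta,C]$ is Hermitian and $KC+CK=i[\Theta,C^2]$, so
\begin{align*}
(\theta_j-\theta_k)^2(C^2)_{kj}C_{jk}=(KC+CK)_{kj}K_{jk}\,.
\end{align*}
Consequently
\begin{align*}
-\varphi''(t)&=\re\tr\bigl(KCE^{1-t}K\,E^t\bigr)+\re\tr\bigl(KE^tCK\,E^{1-t}\bigr)\\
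&=\sum_j\re\bigl\langle Ke_j,\bigl(e^{it\theta_j}CE^{1-t}+e^{i(1-t)\theta_j}E^tC\bigr)Ke_j\bigr\rangle\,.
\end{align*}
This is non-negative by \eqref{eqn:sector}, applied with $\theta=\theta_j$ and with $s=1-t$ and $s=t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vector}}

As before, we may take $\psi_j\in C_c^\infty(\R;\Hs)$ and fix $0<\alpha<\pi$. Let $U(x)\colon\Hs\to\C^N$ now be the operator $h\mapsto(\langle\psi_j(x),h\rangle)_{j=1}^N$, and let $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the Hilbert--Schmidt norm and inner product on such operators. Then $Q=UU^*\geq0$ has integral $I$, and $R=U^*U$. Thus
\begin{align*}
|U'|^2=\sum_j\|\psi_j'\|^2\,,\qquad|QU|^2=\tr Q^3=\tr R^3\,.
\end{align*}

Define $\Theta$, $E$, $C$ and $B$ as in Section~\ref{sec:scalar}. Since $|CE^{-t}U|^2=\varphi(t)$, Lemma~\ref{lem:concave} gives $|CE^{-t}U|\geq|CU|$ for $0\leq t\leq1$. Therefore \eqref{eqn:polar}, \eqref{eqn:pythagoras} and \eqref{eqn:cartesian} hold with the same proofs, with $|QU|^2=\tr R^3$ in place of $|U|^6$. Integrating them, we find
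\begin{align*}
\alpha\int_\R\bigl(\tr R^3+|BU|^2\bigr)\dd x\leq\int_\R\Bigl(\alpha|BU|^2+\frac4\alpha|U'|^2\Bigr)\dd x\,,
\end{align*}
and the proposition follows as $\alpha\uparrow\pi$.\qed

\end{document}
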